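\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathbb N}
\newcommand{\coz}{\operatorname{coz}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Extension operators of norm less than three]{Extension operators of norm less than three and absolute extensors in dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A realcompact space is shown to be an absolute extensor for $0$-dimensional spaces if and only if each of its $C$-embeddings admits a linear extension operator of norm less than $3$ between the spaces of bounded continuous functions. Neither positivity nor compactness of the supports is required. In particular, a closed subset of a Tychonoff cube admitting an extension operator of norm less than $3$ is a Dugundji space. The constant $3$ is optimal, even for $\kappa$-metrizable compacta.
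\end{abstract}

\maketitle

\section{Introduction}

All spaces below are non-empty and Tychonoff, and maps between them are continuous. By $C^*(X)$ we denote the Banach space of bounded continuous real-valued functions on $X$. If $X\subset Y$, an {\em extension operator} is a linear map $u\colon C^*(X)\to C^*(Y)$, or $u\colon C(X)\to C(Y)$, such that $u(f)|X=f$ for all $f$. Each point $y\in Y$ determines a functional $T(y)$ by $T(y)(f)=u(f)(y)$. The operator is {\em regular} if it is positive and $u(1)=1$; in this case its norm on $C^*(X)$ is $1$. It has {\em compact supports} if the support of every $T(y)$, which is a closed subset of $\beta X$, lies in $X$.

Pe{\l}czy\'nski \cite{p} called a compactum a Dugundji space if each of its embeddings in a compactum admits a regular extension operator. By Haydon's theorem \cite{ha}, these are the compact absolute extensors in dimension zero (br., $AE(0)$-spaces). Chigogidze \cite{ch} defined $AE(0)$-spaces without assuming compactness, and Valov \cite[Theorem 4.1]{v} proved that $X\in AE(0)$ if and only if every $C$-embedding of $X$ admits a regular extension operator with compact supports, either on $C(X)$ or on $C^*(X)$. Characterizations by non-linear extenders were later found by Alkins and Valov \cite{av}.

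We show that regularity and compactness of the supports can both be replaced by a bound on the norm, and we find the best such bound (see Theorem~\ref{main} and Corollary~\ref{real}). {\em For any space $X$ the following are equivalent: $(i)$ the Hewitt realcompactification $\upsilon X$ is an $AE(0)$-space; $(ii)$ every $C$-embedding $X\subset Y$ admits a regular extension operator $C(X)\to C(Y)$; $(iii)$ every $C$-embedding $X\subset Y$ admits an extension operator $C^*(X)\to C^*(Y)$ of norm less than $3$. Consequently, $X\in AE(0)$ if and only if $X$ is realcompact and satisfies $(iii)$.} In fact, it suffices to have such an operator for one embedding of $X$ in an $AE(0)$-space, and the bound $3$ is needed only near $X$.

To our knowledge, this is new also for compact spaces. The closest result known to us is due to Banakh and Radul \cite{br}. They proved that a closed subset of a Tychonoff cube is $\kappa$-metrizable provided it has a constant-preserving, possibly non-linear, $k$-Lipschitz extender with $k<2$. A $\kappa$-metrizable compactum of weight $\leq\aleph_1$ is a Dugundji space, but this fails for larger weights \cite{sc}. Our result has no restriction on the weight. It implies that {\em the infimum of the norms of extension operators for a subspace of an $AE(0)$-space never lies strictly between $1$ and $3$} (Corollary~\ref{gap}). Such infima were studied for pairs of compacta in \cite{cl}, \cite{be} and \cite{am}; for arbitrary pairs there is no such gap \cite{be}.

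Section 2 concerns the positive part of a bounded operator. In Section 3 we study projections of a set $X\subset\R^A$ onto admissible sets of coordinates. The use of admissible sets and the final transfinite induction follow \cite{ha} and \cite{v}. The main difficulty is to pass to unions of admissible sets; the role of such unions in the theory of Dugundji spaces is explained in \cite{sc} and \cite{ml}. For a regular operator this step is easy, since a probability measure with Dirac marginals is a Dirac measure. For signed measures that is false, and we use an exhaustion argument instead (Proposition~\ref{union}). Compactness of the supports is avoided by means of Phillips' lemma. The characterization itself is proved in Section 4.

Section 5 shows that the result is sharp. In particular, {\em there is a $\kappa$-metrizable compactum which is not a Dugundji space, although each of its embeddings admits an extension operator of norm at most $3$} (Proposition~\ref{kappa}).

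\section{Positive parts of linear operators}

Throughout Sections 2 and 3, $X$ is a subspace of $\R^A$, not necessarily closed, and $u\colon C^*(X)\to C^*(\R^A)$ is a bounded extension operator. We write $\I=[0,1]$ and $\coz f=\{x:f(x)\neq0\}$. For $B\subset A$ let $\pi_B\colon\R^A\to\R^B$ be the projection, $X(B)=\pi_B(X)$, and $p_B=\pi_B|X\colon X\to X(B)$. A function on $\R^A$ {\em depends only on $B$} if it is constant on the fibers of $\pi_B$. A {\em box over $B$} is a set
$$\{y\in\R^A: y(a)\in J_a\text{ for all }a\in F\},$$
where $F\subset B$ is finite and the $J_a$ are open intervals with rational end-points. Boxes over $A$ are called simply boxes.

For a non-negative $f\in C^*(X)$ and $y\in\R^A$ put
$$u^+(f)(y)=\sup\{u(g)(y): g\in C^*(X),\ 0\leq g\leq f\}.$$

\begin{lem}\label{plus}
Let $f,h\in C^*(X)$ be non-negative. Then:
\begin{itemize}
\item[(i)] $u^+(f)$ is bounded, non-negative and lower semi-continuous, and $u(f)\leq u^+(f)$;
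\item[(ii)] $u^+(f+h)=u^+(f)+u^+(h)$; in particular, $u^+$ is monotone;
\item[(iii)] $2u^+(1)(y)=\|T(y)\|+u(1)(y)$ for all $y\in\R^A$.
\end{itemize}
\end{lem}

\begin{proof}
Item (i) is clear from the definition. For (ii), note that $0\leq g\leq f+h$ if and only if $g=g_1+g_2$ with $0\leq g_1\leq f$ and $0\leq g_2\leq h$ (take $g_1=\min\{g,f\}$). Item (iii) holds because $g\mapsto 2g-1$ maps $C(X,\I)$ onto the unit ball of $C^*(X)$.
\end{proof}

The functions $u^+(f)$ may depend on uncountably many coordinates, so we shall regularize them. For a bounded lower semi-continuous function $\varphi$ on $\R^A$ let
\begin{align*}
\varphi^*(y)&=\sup\big\{t\in\mathbb Q: y\in\overline{\{\varphi>t\}}\big\},\\
\varphi^\circ(y)&=\sup\big\{t\in\mathbb Q: y\in\Int\overline{\{\varphi>t\}}\big\}.
\end{align*}
Observe that $\varphi^*(y)=\inf_U\sup\varphi(U)$, where $U$ runs over the neighborhoods of $y$. Thus $\varphi^*$ is upper semi-continuous, and $\varphi^*=\varphi$ if $\varphi$ is continuous.

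\begin{lem}\label{env}
Let $\varphi$ be as above, $y\in\R^A$ and $t\in\R$. Then:
\begin{itemize}
\item[(i)] $\varphi\leq\varphi^\circ\leq\varphi^*$, and both $\varphi^\circ$ and $\varphi^*$ depend only on a countable subset of $A$;
\item[(ii)] If $\varphi^\circ(y)>t$, then the open set $\{\varphi>t\}$ is dense in a neighborhood of $y$;
\item[(iii)] If $\varphi^\circ(y)<t$, then every neighborhood of $y$ contains a non-empty open set on which $\varphi<t$.
\end{itemize}
\end{lem}

\begin{proof}
The inequalities in (i), as well as (ii), follow from the definitions, because the sets $\{\varphi>t\}$ are open. Let $U\subset\R^A$ be open. Since $\R^A$ has countable cellularity, a maximal disjoint family of boxes contained in $U$ is countable, and its union is dense in $U$. Hence $\overline U$ and $\Int\overline U$ are unions of fibers of $\pi_B$ for some countable $B$. Applying this to the sets $\{\varphi>t\}$, $t\in\mathbb Q$, we complete the proof of (i).

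For (iii), take a rational $s$ with $\varphi^\circ(y)<s<t$. Every neighborhood of $y$ meets the complement of $\overline{\{\varphi>s\}}$, and $\varphi\leq s$ on this complement.
\end{proof}

We shall use the notation
$$v(f)=\big(u^+(f)\big)^\circ\quad\text{and}\quad c=\big(u^+(1)\big)^*.$$
By Lemma~\ref{env}(i), each of the functions $u(f)$, $v(f)$ and $c$ depends only on a countable set.

Recall Phillips' lemma (see \cite[Chapter VII]{di}): if $\mu_j$ are bounded finitely additive real measures defined on all subsets of $\N$, and $\mu_j(S)\to0$ for every $S\subset\N$, then $\sum_i|\mu_j(\{i\})|\to0$.

\begin{lem}\label{phil}
Let $g_j\in C(X,\I)$, $j\in\N$, be such that $g_S=\sum_{j\in S}g_j$ belongs to $C(X,\I)$ for every $S\subset\N$. If $y_j\to y$ in $\R^A$, then $u(g_j)(y_j)\to0$.
\end{lem}

\begin{proof}
Phillips' lemma applies to $\mu_j(S)=u(g_S)(y_j)-u(g_S)(y)$, since each $u(g_S)$ is continuous. So $u(g_j)(y_j)-u(g_j)(y)\to0$. Moreover, every finite sum $\sum\pm g_j$ has norm at most $1$. Hence $\sum_j|u(g_j)(y)|\leq\|u\|$, and $u(g_j)(y)\to0$.
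\end{proof}

\section{Admissible sets and open projections}

For every box $W$ meeting $X$ let
\begin{equation}\label{mW}
m(W)=\inf\{v(f)(x): x\in W\cap X,\ f\in C(X,\I),\ f(x)=1\}.
\end{equation}
Since $v(f)(x)\geq u(f)(x)=f(x)$, we have $m(W)\geq1$. For each $k\geq1$ fix $x_{W,k}\in W\cap X$ and $f_{W,k}\in C(X,\I)$ such that
\begin{equation}\label{fW}
f_{W,k}(x_{W,k})=1\quad\text{and}\quad v(f_{W,k})(x_{W,k})<m(W)+1/k.
\end{equation}

For every finite $F\subset A$ fix a countable family $\Phi(F)\subset C(X,\I)$, containing the constant $1$, with the following property: if $O$ is a box over $F$ and $x\in O\cap X$, then $\phi(x)=1$ and $\coz\phi\subset O$ for some $\phi\in\Phi(F)$. Such a family exists because $\R^F$ is second countable. Let $\mathcal F(F)$ be the countable family consisting of all functions $\phi$ and $f_{W,k}\cdot\phi$, where $\phi\in\Phi(F)$, $W$ is a box over $F$ meeting $X$, and $k\geq1$.

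A countable set $M\subset A$ is called {\em admissible} if $c$ depends only on $M$, and so do $u(f)$ and $v(f)$ for all $f\in\mathcal F(F)$ and all finite $F\subset M$.

We say that a set $B\subset A$ is {\em heavy} if, for every $\epsilon>0$ and every open $G\subset\R^A$ with $\pi_B(G)\cap X(B)\neq\varnothing$, there exist $y\in G$ and $h\in C(X,\I)$ such that
$$p_B(\coz h)\subset\pi_B(G)\quad\text{and}\quad u^+(h)(y)>1-\epsilon.$$

\begin{lem}\label{adm}
Every countable subset of $A$ is contained in an admissible set, and every admissible set is heavy.
\end{lem}

\begin{proof}
Given a countable set $M_0$, choose countable sets $M_0\subset M_1\subset\dots$ so that $c$, $u(f)$ and $v(f)$ depend only on $M_{n+1}$ whenever $f\in\mathcal F(F)$ with $F\subset M_n$ finite. Their union is admissible.

Let $M$ be admissible, $G\subset\R^A$ open, and $\pi_M(y)=\pi_M(x)$ for some $y\in G$ and $x\in X$. Take a finite $F\subset M$ and a box $O$ over $F$ with $x\in O$ and $\pi_M(O)\subset\pi_M(G)$. Choose $\phi\in\Phi(F)$ with $\phi(x)=1$ and $\coz\phi\subset O$. Then $u^+(\phi)(y)\geq u(\phi)(y)=u(\phi)(x)=1$, so $h=\phi$ is as required.
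\end{proof}

\begin{pro}\label{fiber}
Let $B$ be a countable heavy set, $f\in C(X,\I)$, and $y\in\R^A$ a point with $z=\pi_B(y)\in\overline{X(B)}$. If either $f=1$ or $u(f)(y)>c(y)-1$, then $z\in p_B(\coz f)$.
\end{pro}

\begin{proof}
We begin with the following statement.

\medskip\noindent
{\em Claim. There exist $\epsilon>0$ and an open neighborhood $G_0$ of $y$ with the following property. For every open $G\subset G_0$ with $\pi_B(G)\cap X(B)\neq\varnothing$ there is $g\in C(X,\I)$ such that $g\leq f$, $p_B(\coz g)\subset\pi_B(G)$, and $u(g)>\epsilon$ at some point of $G$.}

\medskip
If $f=1$, this holds with $\epsilon=1/2$ and $G_0=\R^A$ because $B$ is heavy. Otherwise, choose $t>c(y)$ and $\epsilon>0$ with $u(f)(y)>t-1+2\epsilon$. Let $G_0$ be an open neighborhood of $y$ on which $u^+(1)<t$ and $u(f)>t-1+2\epsilon$. Given $G$, take $y'\in G$ and $h\in C(X,\I)$ with $p_B(\coz h)\subset\pi_B(G)$ and $u^+(h)(y')>1-\epsilon$. By Lemma~\ref{plus}, at the point $y'$ we have
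\begin{align*}
u^+(\min\{f,h\})&=u^+(f)+u^+(h)-u^+(\max\{f,h\})\\
&>(t-1+2\epsilon)+(1-\epsilon)-t=\epsilon.
\end{align*}
So $u(g)(y')>\epsilon$ for some $g$ with $0\leq g\leq\min\{f,h\}$, and the claim is proved.

\medskip
The function $g$ in the claim is not zero. Applying the claim to neighborhoods $G$ of $y$, we see that $z\in\overline{p_B(\coz f)}$. Suppose $z\notin p_B(\coz f)$. Then every neighborhood of $z$ contains points of $X(B)$ different from $z$.

Fix a metric on $\R^B$. Starting with $F_0=\varnothing$, we construct by induction finite sets $F_j\subset A$, open sets $O_j\subset\R^B$, functions $g_j$ and points $y_j$. At step $j\geq1$ let
$$H_j=\{y'\in G_0: |y'(a)-y(a)|<1/j\text{ for all }a\in F_{j-1}\}.$$
The set $\pi_B(H_j)$ is a neighborhood of $z$, and $z\notin\overline{O_i}$ for $i<j$ by the previous steps. So we can choose an open set $O_j\subset\pi_B(H_j)$ which meets $X(B)$, is disjoint from all $O_i$ with $i<j$, lies in the $1/j$-ball around $z$, and satisfies $z\notin\overline{O_j}$. The claim, applied to $G=H_j\cap\pi_B^{-1}(O_j)$, gives $g_j$ with $0\leq g_j\leq f$ and $p_B(\coz g_j)\subset O_j$ such that the open set $H_j\cap\{u(g_j)>\epsilon\}$ is non-empty. Choose in this set a point $y_j$ which differs from $y$ in only finitely many coordinates, and add these coordinates to $F_{j-1}$ to obtain $F_j$.

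If $a\notin\bigcup_iF_i$, then $y_j(a)=y(a)$ for all $j$. If $a\in F_i$, then $|y_j(a)-y(a)|<1/j$ for $j>i$. Hence $y_j\to y$.

The sets $\coz g_j$ are disjoint, so $g_S=\sum_{j\in S}g_j$ satisfies $0\leq g_S\leq f$ for every $S\subset\N$. Let $x\in X$. If $p_B(x)\neq z$, then some neighborhood of $x$ meets only finitely many sets $\coz g_j$. If $p_B(x)=z$, then $f(x)=0$. In both cases $g_S$ is continuous at $x$. By Lemma~\ref{phil}, $u(g_j)(y_j)\to0$, which contradicts $u(g_j)(y_j)>\epsilon$.
\end{proof}

So far $u$ was an arbitrary bounded extension operator. We say that a bounded extension operator $C^*(X)\to C^*(Y)$ has {\em norm less than $3$ near $X$} if every $x\in X$ has a neighborhood $U$ in $Y$ with $\sup\{\|T(y)\|:y\in U\}<3$. For the rest of this section we assume that $u$ has this property. Since $u(1)$ is continuous and equals $1$ on $X$, Lemma~\ref{plus}(iii) gives
\begin{equation}\label{two}
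c(x)<2\quad\text{for all }x\in X.
\end{equation}
The bound $3$ is used only through this inequality.

\begin{cor}\label{open}
If $B$ is a countable heavy set, then $X(B)$ is closed in $\R^B$ and the map $p_B\colon X\to X(B)$ is open.
\end{cor}

\begin{proof}
The first assertion is Proposition~\ref{fiber} for $f=1$. Let $V\subset X$ be open and $x\in V$. Choose $f\in C(X,\I)$ with $f(x)=1$ and $\coz f\subset V$. The set $G=\{y:u(f)(y)>c(y)-1\}$ is open because $c$ is upper semi-continuous, and $x\in G$ by (\ref{two}). By Proposition~\ref{fiber}, the neighborhood $\pi_B(G)\cap X(B)$ of $p_B(x)$ is contained in $p_B(V)$.
\end{proof}

We now fix an admissible set $R$ and denote by $\mathcal A$ the family of all admissible sets containing $R$. The next proposition is the key step. Its idea is that, at a point almost realizing the infimum (\ref{mW}), multiplying $f_{W,k}$ by a function from $\Phi(F)$ costs almost no positive mass. Finitely many such multiplications can therefore be performed at once.

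\begin{pro}\label{union}
The union $B$ of any non-empty subfamily of $\mathcal A$ is heavy.
\end{pro}

\begin{proof}
Let $\epsilon>0$, and let $G\subset\R^A$ be open with $\pi_B(G)\cap X(B)\neq\varnothing$. Shrinking $G$, we may assume that it is a box. Then
$$\pi_B^{-1}(\pi_B(G))=O_1\cap\dots\cap O_n,$$
where $n\geq1$ and each $O_i$ is a box over some $M_i\in\mathcal A$ with $M_i\subset B$. The set $V=X\cap O_1\cap\dots\cap O_n$ is non-empty and open in $X$. By Lemma~\ref{adm} and Corollary~\ref{open}, the map $p_R$ is open. So there is a box $W$ over $R$ such that
$$\varnothing\neq p_R(W\cap X)\subset p_R(V).$$
Let $m=m(W)$, choose $k$ with $(2n+1)/k<\epsilon$, and put $f=f_{W,k}$.

There exists $x\in V$ with $p_R(x)=p_R(x_{W,k})$. Then $x\in W$. Since $R$ is admissible, $u(f)$ and $v(f)$ depend only on $R$, and (\ref{fW}) yields
$$f(x)=u(f)(x)=1\quad\text{and}\quad v(f)(x)<m+1/k.$$
For each $i$ take a finite set $F_i\subset M_i$ such that both $W$ and $O_i$ are boxes over $F_i$. Choose $\phi_i\in\Phi(F_i)$ with $\phi_i(x)=1$ and $\coz\phi_i\subset O_i$, and let $f_i=f\phi_i$. Then $f_i\in\mathcal F(F_i)$, so $v(f_i)$ depends only on $M_i$. Moreover, $f_i(x)=1$ and $x\in W$. Hence $v(f_i)(x)\geq m$ by (\ref{mW}).

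Since $x\in V$, there is $y_0\in G$ with $\pi_B(y_0)=p_B(x)$. The points $y_0$ and $x$ agree on $R$ and on every $M_i$. Therefore
$$v(f)(y_0)<m+1/k\quad\text{and}\quad v(f_i)(y_0)\geq m,\quad i=1,\dots,n.$$
By Lemma~\ref{env}(ii), $y_0$ has an open neighborhood $G_1\subset G$ in which each of the $n$ open sets $\{u^+(f_i)>m-1/k\}$ is dense. By Lemma~\ref{env}(iii), $G_1$ contains a non-empty open set on which $u^+(f)<m+1/k$. Consequently, there is a point $y\in G$ such that
\begin{equation}\label{both}
u^+(f)(y)<m+1/k\quad\text{and}\quad u^+(f_i)(y)>m-1/k\ \text{ for all }i.
\end{equation}

Let $h=\min\{f_1,\dots,f_n\}$. Then $\coz h\subset V$, so $p_B(\coz h)\subset\pi_B(G)$. Since $0\leq f_i\leq f$, we have $f_1\leq f\leq h+\sum_i(f-f_i)$. By Lemma~\ref{plus}(ii) and (\ref{both}),
\begin{align*}
u^+(h)(y)&\geq u^+(f_1)(y)-\sum_{i=1}^n\big(u^+(f)(y)-u^+(f_i)(y)\big)\\
&>m-(2n+1)/k>1-\epsilon.\qedhere
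\end{align*}
\end{proof}

\begin{pro}\label{square}
Let $B$ be the union of a non-empty countable family $\mathcal M\subset\mathcal A$. Then $X(B)$ is closed in $\R^B$, the map $p_B$ is open, and
$$X(B)=\{z\in\R^B: z|M\in X(M)\text{ for all }M\in\mathcal M\}.$$
\end{pro}

\begin{proof}
The first two assertions follow from Proposition~\ref{union} and Corollary~\ref{open}. In the displayed equality the inclusion $\subset$ is trivial. Since $X(B)$ is closed, it is enough to prove the other inclusion for finite $\mathcal M$, and we argue by induction on $|\mathcal M|$. The case $|\mathcal M|=1$ is trivial.

Let $B=C\cup M$, where $M\in\mathcal M$ and $C$ is the union of the remaining members of $\mathcal M$. If $z$ belongs to the right-hand side, then $z|M\in X(M)$ and, by the inductive hypothesis, $z|C\in X(C)$. Take $y\in\R^A$ with $\pi_B(y)=z$ and $x\in X$ with $p_M(x)=z|M$. Let $O$ be a box over a finite set $F\subset M$ such that $y\in O$. Then $x\in O$, so there is $\phi\in\Phi(F)$ with $\phi(x)=1$ and $\coz\phi\subset O$. Since $M$ is admissible, (\ref{two}) gives
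$$u(\phi)(y)=u(\phi)(x)=1>c(x)-1=c(y)-1.$$
The set $C$ is countable and heavy. Hence Proposition~\ref{fiber} provides $x'\in X\cap O$ with $p_C(x')=z|C$. As $O$ was arbitrary, $z\in\overline{X(B)}=X(B)$.
\end{proof}

\section{AE(0)-spaces and extension operators of norm less than three}

We follow the terminology of \cite{ch} and \cite{v}. A space $Z$ is $0$-dimensional if $\dim\beta Z=0$. For $Z_0\subset Z$, a map $g\colon Z_0\to X$ is {\em $Z$-normal} if $f\circ g$ extends continuously over $Z$ for every $f\in C(X)$. A space $X$ is an {\em $AE(0)$} if, for every $0$-dimensional $Z$, each $Z$-normal map from a subspace of $Z$ into $X$ extends over $Z$. Products of Polish spaces are $AE(0)$, and every $AE(0)$-space is realcompact \cite{ch}.

From Valov's theorem \cite[Theorem 4.1]{v} we need only the following implication:

\medskip\noindent
(V)\quad {\em If an $AE(0)$-space $Y$ is $C$-embedded in a space $Y'$, then there is a regular extension operator $C(Y)\to C(Y')$.}

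\medskip
The next lemma is the well-known $0$-softness of open surjections between Polish spaces \cite{ch}. We include a proof of the form in which it is used.

\begin{lem}\label{lift}
Let $D$ be countable, $P\subset\R^D$ closed, and $q\colon P\to Q$ an open surjection onto a separable metrizable space. Suppose $Z$ is $0$-dimensional and $\gamma\colon Z\to Q$, $h\colon Z\to\R^D$ are maps. Then there is a map $s\colon Z\to P$ with $q\circ s=\gamma$ which coincides with $h$ on the set
$$E=\{t\in Z:h(t)\in P\text{ and }q(h(t))=\gamma(t)\}.$$
\end{lem}

\begin{proof}
Every cozero-set in $Z$ is a countable union of clopen sets. Represent in this way the preimages under $(\gamma,h)$ of the members of a countable base of $Q\times\R^D$. The characteristic functions of these clopen sets define a map $\chi\colon Z\to\{0,1\}^\omega$, and $(\gamma,h)$ factors continuously through $\chi(Z)$. So we may assume that $Z\subset\{0,1\}^\omega$.

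The set $E$ is closed. Put $\Psi(t)=\{h(t)\}$ for $t\in E$, and $\Psi(t)=q^{-1}(\gamma(t))$ otherwise. For every open $U\subset P$ the set
$$\{t:\Psi(t)\cap U\neq\varnothing\}=\gamma^{-1}(q(U))\setminus\{t\in E:h(t)\notin U\}$$
is open. Thus $\Psi$ is a lower semi-continuous map from a $0$-dimensional paracompact space into the non-empty closed subsets of a complete metric space. By Michael's theorem \cite{mi}, it has a continuous selection $s$.
\end{proof}

\begin{pro}\label{power}
Let $X\subset\R^A$, and let $u\colon C^*(X)\to C^*(\R^A)$ be a bounded extension operator of norm less than $3$ near $X$. Then $X$ is $C$-embedded in $\R^A$ and $\overline X\in AE(0)$.
\end{pro}

\begin{proof}
Let $f\in C(X)$. The function $u(\arctan f)$ depends only on some admissible set $M$. Hence $f=f'\circ p_M$ for a function $f'$ on $X(M)$. By Lemma~\ref{adm} and Corollary~\ref{open}, $p_M$ is open and $X(M)$ is closed in $\R^M$. So $f'$ is continuous and extends over $\R^M$. Therefore $X$ is $C$-embedded in $\R^A$.

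Choose sets $M_\alpha\in\mathcal A$, $\alpha<\tau$, which cover $A$, where $\tau\geq1$ is an ordinal. For $1\leq\alpha\leq\tau$ let $B_\alpha=\bigcup_{\beta<\alpha}M_\beta$ and
$$X_\alpha=\{z\in\R^{B_\alpha}: z|M_\beta\in X(M_\beta)\text{ for all }\beta<\alpha\}.$$
The set $X_\tau$ is closed and contains $X$. By Proposition~\ref{square}, each point of $X_\tau$ agrees with some point of $X$ on any given finite subset of $A$. Hence $X_\tau=\overline X$.

Let $Z$ be $0$-dimensional, $Z_0\subset Z$, and $g\colon Z_0\to\overline X$ a $Z$-normal map. Extending the coordinates of $g$, we obtain a map $h\colon Z\to\R^A$ with $h|Z_0=g$. Note that $\pi_D(h(Z_0))\subset X(D)$ whenever $X(D)$ is closed in $\R^D$. We construct maps $g_\alpha\colon Z\to X_\alpha$, $1\leq\alpha\leq\tau$, such that
$$g_\alpha|Z_0=\pi_{B_\alpha}\circ g\quad\text{and}\quad g_\alpha(t)|B_\beta=g_\beta(t)\ \text{ for }1\leq\beta<\alpha,\ t\in Z.$$
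The map $g_1$ is given by Lemma~\ref{lift}, with $P=X(M_0)$ and $Q$ a point. At a limit step $g_\alpha$ is determined by the preceding maps.

Suppose $g_\alpha$ is defined and $\alpha<\tau$. Let $C$ be the union of a non-empty countable subfamily of $\{M_\beta:\beta<\alpha\}$ such that $M_\alpha\cap B_\alpha\subset C$, and put $D=C\cup M_\alpha$. Then $D\cap B_\alpha=C$ and $D\cup B_\alpha=B_{\alpha+1}$. By Proposition~\ref{square}, $X(D)$ is closed in $\R^D$, the formula $\gamma(t)=g_\alpha(t)|C$ defines a map $\gamma\colon Z\to X(C)$, and $p_C$ is open. The projection $q\colon X(D)\to X(C)$ is therefore an open surjection, because $q\circ p_D=p_C$.

Lemma~\ref{lift}, applied to $q$, $\gamma$ and $\pi_D\circ h$, yields a map $s\colon Z\to X(D)$ with $q\circ s=\gamma$ and $s|Z_0=\pi_D\circ g$. The points $g_\alpha(t)$ and $s(t)$ agree on $C$, so together they define a point $g_{\alpha+1}(t)\in X_{\alpha+1}$. This completes the induction, and $g_\tau\colon Z\to\overline X$ extends $g$.
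\end{proof}

\begin{thm}\label{main}
The following conditions on a space $X$ are equivalent:
\begin{itemize}
\item[(i)] $\upsilon X$ is an $AE(0)$-space;
\item[(ii)] Every $C$-embedding $X\subset Y$ admits a regular extension operator $u\colon C(X)\to C(Y)$;
\item[(iii)] Every $C$-embedding $X\subset Y$ admits an extension operator $u\colon C^*(X)\to C^*(Y)$ with $\|u\|<3$;
\item[(iv)] Some embedding of $X$ in an $AE(0)$-space $Y$ admits a bounded extension operator $u\colon C^*(X)\to C^*(Y)$ of norm less than $3$ near $X$.
\end{itemize}
Moreover, any embedding as in $(iv)$ is a $C$-embedding.
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$ If $X$ is $C$-embedded in $Y$, then its closure in $\upsilon Y$ is $\upsilon X$ \cite[Chapter 8]{gj}, and this closure is $C$-embedded in $\upsilon Y$. By (V), there is a regular extension operator $C(\upsilon X)\to C(\upsilon Y)$. It remains to identify $C(\upsilon X)$ with $C(X)$ and $C(\upsilon Y)$ with $C(Y)$.

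$(ii)\Rightarrow(iii)$ A regular operator maps $C^*(X)$ into $C^*(Y)$ with norm $1$.

$(iii)\Rightarrow(iv)$ Use the canonical $C$-embedding of $X$ in $\R^{C(X)}$.

$(iv)\Rightarrow(i)$ Consider $Y$ as a $C$-embedded subset of $\R^A$, where $A=C(Y)$. By (V), there is a regular extension operator $w\colon C^*(Y)\to C^*(\R^A)$. We check that $w\circ u$ has norm less than $3$ near $X$. Given $x\in X$, choose $\theta<3$ and $\phi\in C(Y,\I)$ such that $\phi(x)=1$ and $\|T(y)\|\leq\theta$ for all $y\in\coz\phi$. Put $\psi=\theta\phi+\|u\|(1-\phi)$. If $\|f\|\leq1$, then $|u(f)|\leq\psi$, and hence $|w(u(f))|\leq w(\psi)$. Since $w(\psi)$ is continuous and equals $\theta$ at $x$, our assertion follows.

By Proposition~\ref{power}, $X$ is $C$-embedded in $\R^A$, and therefore in $Y$. So the closure of $X$ in $\R^A$ is $\upsilon X$, and it is an $AE(0)$ by the same proposition.
\end{proof}

\begin{cor}\label{real}
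A space is an $AE(0)$ if and only if it is realcompact and satisfies one of the conditions $(ii)$--$(iv)$ of Theorem~\ref{main}. In particular, a closed subset $K$ of a Tychonoff cube $\I^A$ is a Dugundji space if and only if there is an extension operator $C(K)\to C(\I^A)$ of norm less than $3$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main}, together with the facts that $AE(0)$-spaces are realcompact and that the compact ones are the Dugundji spaces \cite{ha}.
\end{proof}

Corollary~\ref{real} contains the sufficiency part of \cite[Theorem 4.1]{v}. Indeed, suppose $X\subset\R^{C(X)}$ admits an extension operator with compact supports. For $y\in\overline X=\upsilon X$ the functional $T(y)$ is the evaluation at the point $y\in\beta X$, so $y\in X$. Thus $X$ is realcompact.

Following \cite{cl}, let $\eta(X,Y)$ be the infimum of the norms of all extension operators $C^*(X)\to C^*(Y)$. We put $\eta(X,Y)=\infty$ if no bounded one exists.

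\begin{cor}\label{gap}
Let $X$ be a subspace of an $AE(0)$-space $Y$. Then either $\eta(X,Y)\geq3$, or there is a regular extension operator $C(X)\to C(Y)$ and $\eta(X,Y)=1$.
\end{cor}

\begin{proof}
If $\eta(X,Y)<3$, then $X$ satisfies condition (iv) of Theorem~\ref{main}. So $X$ is $C$-embedded in $Y$, and condition (ii) applies.
\end{proof}

\section{Sharpness of the results}

Realcompactness cannot be omitted from Corollary~\ref{real}. A $\Sigma$-product in $\I^{\omega_1}$ is a proper dense $C$-embedded subset of the cube, so it satisfies the conditions of Theorem~\ref{main} without being realcompact. The remaining examples are compact.

Let a compactum $K$ lie in an $AE(0)$-space $Q$, and let $u\colon C(K)\to C^*(Q)$ be a bounded extension operator. Then every embedding $K\subset Y$ admits an extension operator of norm at most $\|u\|$. To see this, $C$-embed $Q$ in $\R^A$, take a regular extension operator $w$ from (V), extend the inclusion $K\subset\R^A$ to a map $h\colon Y\to\R^A$, and send $f$ to $w(u(f))\circ h$. In particular, $\eta(K,Q)$ is the same for all $AE(0)$-spaces $Q\supset K$. We denote it by $\eta(K)$.

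Wedges of Cantor cubes are standard examples of non-Dugundji compacta. We compute their constants by a free set argument of the kind used in \cite{am}.

\begin{pro}\label{wedge}
For every $n\geq2$ there is a compactum $K_n$ of weight $\aleph_1$ with $\eta(K_n)=2n-1$, and the infimum is attained. In particular, the condition $\|u\|<3$ in Theorem~\ref{main} cannot be replaced by $\|u\|\leq3$.
\end{pro}

\begin{proof}
Let $[n]=\{1,\dots,n\}$, and let $Q$ be the Cantor cube of all subsets of $[n]\times\omega_1$. Put $r_i(y)=y\cap(\{i\}\times\omega_1)$ and $K_n=\bigcup_ir_i(Q)$. The formula
$$f\mapsto\sum_{i=1}^nf\circ r_i-(n-1)f(\varnothing)$$
defines an extension operator of norm at most $2n-1$.

Let $u\colon C(K_n)\to C(Q)$ be any bounded extension operator and $\epsilon>0$. Denote by $f_{i,\alpha}$ the coordinate functions on $K_n$. By continuity, for each $\alpha$ there is a finite set $S(\alpha)\subset\omega_1$, containing $\alpha$, such that $u(f_{i,\alpha})(y)>1-\epsilon$ whenever $y\cap([n]\times S(\alpha))=\{(i,\alpha)\}$. There is also a finite set $S$ such that $u(1)(y)<1+\epsilon$ whenever $y$ misses $[n]\times S$.

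Choose successively countably infinite sets $N_1,\dots,N_n\subset\omega_1\setminus S$ so that $N_j$ misses $S(\alpha)$ for all $\alpha\in\bigcup_{i<j}N_i$. Then choose, in the reverse order, $\alpha_i\in N_i\setminus\bigcup_{j>i}S(\alpha_j)$. Thus $\alpha_i\notin S(\alpha_j)$ for all $i\neq j$. The function $f=2\sum_if_{i,\alpha_i}-1$ has norm $1$ on $K_n$, and at the point $y=\{(i,\alpha_i):i\in[n]\}$ we have $u(f)(y)>2n(1-\epsilon)-1-\epsilon$. Hence $\|u\|\geq2n-1$.
\end{proof}

The bound does not improve for $\kappa$-metrizable compacta. We use Shchepin's characterization of them as the limits of $\sigma$-complete inverse systems of metrizable compacta with open limit projections \cite{sc}. The next example is a variation on Milovich's spaces of triangle-free graphs \cite{ml}. Its weight is the least possible.

\begin{pro}\label{kappa}
There is a $\kappa$-metrizable compactum $L$ of weight $\aleph_2$ which is not a Dugundji space and such that $\eta(L)=3$, the infimum being attained.
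\end{pro}

\begin{proof}
Let $I_0,I_1,I_2$ be disjoint sets with $|I_j|=\aleph_j$, and let $\Gamma$ consist of all two-element sets whose members lie in different $I_j$. We regard the points of $\{0,1\}^\Gamma$ as graphs, and write $x|J$ for the subgraph of $x$ induced on a set $J$ of vertices. Let $N=I_0\cup\{\infty\}$ be the one-point compactification of the discrete space $I_0$. Put $Q=N\times\{0,1\}^\Gamma$ and
$$L=\{(k,x)\in Q: k=\infty\text{ or no triangle of }x\text{ contains }k\}.$$
This is a closed subset of $Q$ of weight $\aleph_2$.

For $k\in I_0$, let $r_k(x)$ be obtained from $x$ by deleting the edge opposite to $k$ in every triangle containing $k$, and let $s_k(x)$ be obtained by deleting all edges containing $k$. Both maps are continuous, and the points $(k,r_k(x))$ and $(k,s_k(x))$ belong to $L$. For $f\in C(L)$ define $u(f)(\infty,x)=f(\infty,x)$ and
$$u(f)(k,x)=f(k,r_k(x))-f(k,s_k(r_k(x)))+f(k,s_k(x)).$$
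If $(k,x)\in L$, then $r_k(x)=x$. So $u(f)$ extends $f$. Each coordinate is changed by at most one map $s_k$. By the uniform continuity of $f$, as $k\to\infty$ the difference of the first two terms tends to $0$ and the third term tends to $f(\infty,x)$, uniformly in $x$. Hence $u(f)$ is continuous, and $\|u\|\leq3$.

To prove that $L$ is $\kappa$-metrizable, consider the maps $q_J(k,x)=(k,x|J)$, where $J\supset I_0$ is a countable set of vertices. They are the limit projections of a $\sigma$-complete system of metrizable compacta, so it suffices to show that each $q_J\colon L\to q_J(L)$ is open. The space $L$ has a base of non-empty sets
$$V=\{(k,x)\in L:k\in N_0,\ x|F=x_0\},$$
where $F$ is a finite set of vertices, $x_0$ is a graph on $F$, and the open set $N_0\subset N$ is either a singleton or disjoint from $F$. We claim that $q_J(V)$ is the open set of all $(k,x')\in q_J(L)$ such that $k\in N_0$ and $x'$ agrees with $x_0$ on $F\cap J$.

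Given such a point, let $x=x'\cup x_0$. Then $x|J=x'$, $x|F=x_0$, and each triangle of $x$ lies in $J$ or in $F$. No triangle of $x'$ contains $k$, because $(k,x')\in q_J(L)$. No triangle of $x_0$ contains $k$, because either $k\notin F$, or $N_0=\{k\}$ and $V\neq\varnothing$. So $(k,x)\in V$, as required.

Suppose $L$ is a Dugundji space. Then there is a retraction $r\colon Q\to L$. For $(k,\alpha,\beta)\in I_0\times I_1\times I_2$ let $\Delta(k,\alpha,\beta)=(k,x)$, where $x$ is the triangle with vertices $k,\alpha,\beta$. If two of the vertices are fixed and the third one runs along the cofinite filter, then $\Delta(k,\alpha,\beta)$ converges to a point of $L$ whose graph is the single edge joining the fixed vertices. Since $r$ is continuous and fixes this point, we obtain:
\begin{itemize}
\item[(a)] Given $k,\alpha$, for all but finitely many $\beta$ the point $r(\Delta(k,\alpha,\beta))$ has first coordinate $k$ and contains the edge $\{k,\alpha\}$;
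\item[(b)] Given $k,\beta$, for all but finitely many $\alpha$ it contains $\{k,\beta\}$;
\item[(c)] Given $\alpha,\beta$, for all but finitely many $k$ it contains $\{\alpha,\beta\}$.
\end{itemize}
As in Kuratowski's free set argument \cite{ku}, choose $\beta$ outside the $\aleph_1$ exceptional sets in (a). Next choose $\alpha$ outside the countably many exceptional sets in (b) for this $\beta$, and finally choose $k$ as in (c). Then $r(\Delta(k,\alpha,\beta))\notin L$, a contradiction.

So $L$ is not a Dugundji space, and $\eta(L)\geq3$ by Corollary~\ref{real}.
\end{proof}

Finally, the locally uniform bound in Theorem~\ref{main}(iv) cannot be replaced by a pointwise one.

\begin{pro}\label{point}
There exist compacta $K\subset Q$ with $Q\in AE(0)$ and $K\notin AE(0)$, and an extension operator $u\colon C(K)\to C(Q)$ such that $\|T(y)\|<3$ for all $y\in Q$.
\end{pro}

\begin{proof}
Let $N=\{1,2,\dots\}\cup\{\infty\}$ be a convergent sequence, $Q=N\times\{0,1\}^{\omega_1}$, and
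$$K=\big(\{\infty\}\times\{0,1\}^{\omega_1}\big)\cup\big(N\times\{0\}\big).$$
Define $u(f)(\infty,x)=f(\infty,x)$ and
$$u(f)(k,x)=f(k,0)+(1-1/k)\big(f(\infty,x)-f(\infty,0)\big).$$
This is an extension operator with $\|T(\infty,x)\|=1$ and $\|T(k,x)\|\leq3-2/k$.

Suppose $r\colon Q\to K$ is a retraction, and let $e_\alpha$ be the characteristic function of $\{\alpha\}$. Each point $(k,0)$, $k\neq\infty$, is isolated in $K$. Hence $r(k,e_\alpha)=(k,0)$ for all but finitely many $\alpha$. Choosing $\alpha$ for which this holds for every $k$, we obtain $r(\infty,e_\alpha)=(\infty,0)$, a contradiction.
\end{proof}

By Corollary~\ref{gap} and Proposition~\ref{wedge}, the values of $\eta(K)$ omit the interval $(1,3)$ and include all odd positive integers. We do not know whether any other finite value occurs.

\end{document}
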